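\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HCE}{\mathbb{H}^\bullet_{\mathrm{CE}}}
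\newcommand{\Tpoly}{\mathcal{T}^\bullet_{\mathrm{poly}}}
\newcommand{\Dpoly}{\mathcal{D}^\bullet_{\mathrm{poly}}}
\DeclareMathOperator{\RW}{RW}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}

\title{Every weight system arises from a symplectic Lie pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Atiyah class of a symplectic Lie pair, and in particular of a holomorphic symplectic manifold, defines a Rozansky--Witten weight system. We prove that these weight systems satisfy no universal relations other than those defining Jacobi diagrams. In any given range of degrees, there is a smooth quasi-projective symplectic variety, equipped with vector bundles, whose Rozansky--Witten weight system is injective. Hence every Vassiliev invariant is a Rozansky--Witten invariant, including those which do not come from semisimple Lie superalgebras. Likewise, Kontsevich's characteristic classes attached to graphs of arbitrary valence are linearly independent, and open Jacobi diagrams embed in the cohomology of polyvector fields. Our varieties are not compact, but they yield symplectic Lie pairs over closed manifolds with injective weight systems.
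\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Atiyah class makes the shifted tangent sheaf of a complex manifold a Lie algebra in the derived category \cite{Kap}. Much of the theory of polyvector fields and polydifferential operators can be read as the Lie theory of this object. The same holds for a \emph{Lie pair} $(L,A)$, that is, a Lie algebroid $L$ together with a Lie subalgebroid $A$ over the same manifold. The Atiyah class turns $(L/A)[-1]$ into a Lie algebra, and every $A$-module into a representation of it \cite{CSX}. A complex manifold $Y$ corresponds to $L=T_Y\otimes\CC$ and $A=T_Y^{0,1}$.

The roles of the symmetric algebra and of the enveloping algebra are played by the polyvector fields and the polydifferential operators of the pair. Using the Fedosov dg manifold, Bandiera, Sti\'enon and Xu \cite{BSX} constructed canonical Gerstenhaber algebra structures on their cohomologies $\HCE(A,\Tpoly)$ and $\HCE(A,\Dpoly)$. Liao, Sti\'enon and Xu \cite{LSX} then proved a Duflo theorem relating the two; see \cite{LSX2} for a recent counterpart for the calculi of dg manifolds. Such results carry identities from Lie theory into geometry. This paper concerns the converse problem: does geometry impose identities of its own?

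The problem takes its sharpest form in the symplectic case. A Lie pair is \emph{symplectic} if $L/A$ carries a nondegenerate $2$-form whose pullback to $L$ is closed \cite{VX}. The Lie algebra $(L/A)[-1]$ then has an invariant metric, so one can evaluate diagrams on it. A \emph{Jacobi diagram on $l$ circles} is a trivalent graph containing $l$ disjoint, labelled, oriented circles, with a cyclic order of the edges at each vertex off the circles. We allow components which do not meet the circles, and circles without vertices. The degree is half the number of vertices. Let $\cA_k(l)$ be the complex vector space spanned by the diagrams of degree $k$ modulo the AS, IHX and STU relations \cite{BN}. Linear forms on $\cA_k(l)$ are called \emph{weight systems}.

Let $Y$ be a holomorphic symplectic manifold, not necessarily compact, with holomorphic vector bundles $E_1,\dots,E_l$. Place the Atiyah class of $T_Y$ at each vertex off the circles and that of $E_i$ at each vertex on the $i$-th circle, and contract. This defines the \emph{Rozansky--Witten weight system}
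\[ \RW:\cA_k(l)\longrightarrow H^{2k}(Y,\cO_Y). \]
The construction is due to Rozansky and Witten \cite{RW} for hyperk\"ahler manifolds. It was put in this form by Kapranov \cite{Kap} and Roberts and Willerton \cite{RoWi}, and extended to symplectic Lie pairs by Voglaire and Xu \cite{VX}. In the same way, the space $\cB_k$ of open Jacobi diagrams of degree $k$ (unitrivalent graphs modulo AS and IHX) maps to $\bigoplus_{p+q=2k}H^p(Y,\Lambda^qT_Y)$, which is a part of $\HCE(A,\Tpoly)$.

\begin{question}
Which weight systems arise from symplectic Lie pairs, and in particular from holomorphic symplectic manifolds?
\end{question}

Bar-Natan \cite{BN} conjectured that all weight systems come from Lie algebras. Vogel \cite{Vog} found a nonzero combination of diagrams on one circle which is killed by all semisimple Lie algebras and superalgebras. Whether the Rozansky--Witten construction reaches further is a basic question of the subject; see \cite{RoWi} for a discussion and \cite{HS,Saw} for computations on compact examples. As far as we know, the question has remained open even for noncompact manifolds.

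We approach it through Kontsevich's formal geometry \cite{Kon99}. Let $G_n$ be the group of automorphisms, fixing the origin, of the formal symplectic disc of dimension $2n$ equipped with trivial bundles of ranks $r_1,\dots,r_l$. Formal Darboux coordinates and frames on a symplectic manifold $Y$ of dimension $2n$ form a $G_n$-torsor, whence a characteristic homomorphism
\[ \chi_Y:H^\bullet(G_n)\longrightarrow H^\bullet(Y,\cO_Y). \]
The source is graded by a \emph{weight}, defined by dilations of the disc. For $l=0$ and $n$ large relative to the weight, it is the cohomology of Kontsevich's complex of graphs with vertices of valence at least three \cite{Kon93}. The Rozansky--Witten classes correspond to the trivalent graphs.

Each class in $H^\bullet(G_n)$ comes from a finite-dimensional group of jets, and it is easy to detect it on a torsor under that group. The difficulty is that the group of jets does not act on the disc, so such a torsor does not produce a symplectic manifold. We overcome this in four steps.

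First, we triangulate a nilmanifold modelled on the unipotent group of jets. We realize the triangulation as the dual complex of a divisor $Z_0$ in a toric variety. The divisor carries a torsor which detects the whole cohomology of the group.

Second, we thicken $Z_0$ to a scheme $Z$ by adjoining a nilpotent section $\epsilon$ of an ample line bundle. Dilation by $\epsilon$ is a homomorphism from the group of jets to the full group $G_n$. So there is a family of discs over $Z$, and its classes of weight $j$ are those of the torsor multiplied by $\epsilon^j$.

Third, we embed $Z$ in a smooth variety with very positive conormal bundle. Positivity removes the obstructions to extending the family formally. It also provides enough functions to apply Artin approximation. At this step we replace symplectic discs by contact discs, since the contact condition survives approximation.

Finally, we pass to a symplectic subvariety of the cotangent bundle of the resulting family, and we show that the added directions do not change the classes. This proves the following theorem.

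\begin{introthm}\label{thm:A}
Let $w\geqslant1$ and ranks $r_1,\dots,r_l$ be given. There exist a smooth quasi-projective variety $Y$ of some dimension $2n'\geqslant4w$, an exact algebraic symplectic form on $Y$, algebraic vector bundles $E_i$ of ranks $r_i$, and a compact subset $C\subset Y$ with the following property. For every open neighborhood $\Omega$ of $C$ in the complex manifold $Y$, the characteristic homomorphism
\[ \chi_\Omega:H^\bullet(G_{n'})_{\leqslant w}\longrightarrow H^\bullet(\Omega,\cO) \]
is injective on the classes of weight at most $w$.
\end{introthm}

In particular, the classes which Kontsevich attached to graph cohomology satisfy no universal linear relation. For trivalent graphs we obtain the answer to the question above.

\begin{introthm}\label{thm:B}
Let $k\geqslant1$ and $l\geqslant0$.
\begin{enumerate}
\item There is a smooth quasi-projective symplectic variety $Y$ with vector bundles $E_1,\dots,E_l$ such that $\RW:\cA_j(l)\to H^{2j}(Y,\cO_Y)$ is injective for all $j\leqslant k$. Thus every weight system of degree at most $k$ is the composition of $\RW$ with a linear form.
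\item For the variety obtained when $l=1$, the map $\cB_j\to\bigoplus_{p+q=2j}H^p(Y,\Lambda^qT_Y)$ is injective for all $j\leqslant k$.
\item The same statements hold for a symplectic Lie pair of the form $(T_M\otimes\CC,A)$ over a closed manifold $M$, with $A$-modules in place of vector bundles and Chevalley--Eilenberg cohomology in place of sheaf cohomology.
\end{enumerate}
\end{introthm}

Every Vassiliev invariant of framed links is obtained by applying weight systems to the Kontsevich integral \cite{BN,LM}. By Theorem~\ref{thm:B}, it is therefore a linear form applied to the Rozansky--Witten link invariant of a symplectic variety. In view of Vogel's theorem, some Rozansky--Witten weight systems lie outside the span of those coming from semisimple Lie algebras and superalgebras.

Our varieties are noncompact and of large dimension. We make no claim about compact hyperk\"ahler manifolds, nor about real transversely symplectic foliations, for which the nontriviality problem is discussed in \cite{KM}.

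Several ingredients come from earlier work. The description of stable invariants by graphs is due to Kontsevich \cite{Kon93}; see also \cite{GN}. Prescribing the topology of an exceptional divisor through its dual complex is an idea of Kapovich and Koll\'ar \cite{KK}. Our use of a nilpotent parameter is in the spirit of the realization of finite length modules as local cohomology by Evans and Griffith \cite{EG}. The algebraization step follows Artin's method \cite{Art}.

\section{Characteristic classes of holomorphic symplectic manifolds}

Throughout, the ground field is $\CC$ and the ranks $r_1,\dots,r_l$ are fixed.

\subsection{The structure group and its cohomology}

Let $V=\CC^{2n}$, with coordinates $x=(x_1,\dots,x_{2n})$, and set
\[ \lambda=\tfrac12\sum_{a=1}^n(x_a\,dx_{n+a}-x_{n+a}\,dx_a),\qquad \omega_n=d\lambda. \]
For a commutative $\CC$-algebra $R$, let $G_n(R)$ be the group of pairs $(\Phi,\gamma)$, where $\Phi$ is a formal change of coordinates over $R$ preserving $\omega_n$ and the origin, and $\gamma\in\prod_i\GL_{r_i}(R[[x]])$. Then $G_n=H_n\ltimes N_n$ is an affine group scheme, with $H_n=\Sp(V)\times\prod_i\GL_{r_i}$. The group $N_n$ is pro-unipotent. Its Lie algebra is the completion of
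\[ \fn=\bigoplus_{j\geqslant1}\fn_j,\qquad
\fn_j=S^{j+2}V^\vee\oplus\bigoplus_i S^jV^\vee\otimes\mathfrak{gl}_{r_i}, \]
where the first summand consists of Hamiltonians.

The dilation $\delta_s(\Phi,\gamma)=\big(s^{-1}\Phi(sx),\gamma(sx)\big)$ is polynomial in $s$. It fixes $H_n$ and acts on $\fn_j$ by $s^j$. We write $G_n^{(w)}$ and $N_n^{(w)}$ for the quotients by the normal subgroup corresponding to $\fn_{>w}$.

The cohomology of an affine group scheme is computed with regular functions as cochains, and trivial coefficients are omitted from the notation. A cochain $c$ has \emph{weight} $j$ if $\delta_s^*c=s^jc$. Weights are nonnegative, and the cochains of weight at most $w$ factor through $G_n^{(w)}$. We use the following standard facts \cite{Hoch,Nom}.

\begin{proposition}\label{prop:standard}\strut
\begin{enumerate}
\item For every finite-dimensional representation $U$ of $H_n$, restriction gives an isomorphism $H^\bullet(G_n,U)\cong(H^\bullet(N_n)\otimes U)^{H_n}$. Moreover $H^\bullet(N_n)\cong H^\bullet(\fn)$, compatibly with products, weights and the action of $H_n$.
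\item If $\Gamma$ is a lattice in the real points of a unipotent group $N$ defined over $\mathbb{Q}$, then restriction is an isomorphism from $H^\bullet(N)$ to $H^\bullet(\Gamma,\CC)$. The latter is the cohomology of the compact aspherical manifold $N(\RR)/\Gamma$.
\end{enumerate}
\end{proposition}

We also use the fundamental theorems of invariant theory \cite{Weyl}. The $\Sp(V)$-invariants in $V^{\otimes2e}$ are spanned by the perfect matchings of the factors, which are linearly independent if $n\geqslant e$. The $\GL_r$-invariants in $\mathfrak{gl}_r^{\otimes e}$ are spanned by the permutations, which are linearly independent if $r\geqslant e$.

\begin{lemma}\label{lem:stable}
If $n\geqslant2w$, the restriction $H^\bullet(G_{n+m})_{\leqslant w}\to H^\bullet(G_n)_{\leqslant w}$ is bijective for all $m\geqslant0$.
\end{lemma}

\begin{proof}
The Chevalley--Eilenberg cochains of $\fn$ of weight at most $w$ form a sum of direct summands of tensor spaces with at most $3w$ factors $V$. The symplectic invariants of these tensor spaces have the matchings as a basis, both in dimension $2n$ and in dimension $2n+2m$. So restriction is an isomorphism between the complexes of invariant cochains. Now apply Proposition~\ref{prop:standard}(1).
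\end{proof}

\subsection{The characteristic homomorphism}

Let $(g_{\mu\nu})$ be a \v{C}ech cocycle on a scheme or complex space $S$ with values in an affine group scheme $G$. A $d$-cocycle $c$ of $G$ gives the \v{C}ech cocycle $c(g_{\mu_0\mu_1},\dots,g_{\mu_{d-1}\mu_d})$. This defines a homomorphism $H^\bullet(G)\to H^\bullet(S,\cO_S)$ which depends only on the torsor. It is natural in $S$ and in $G$. There is a similar map with coefficients in a representation, and these maps respect cup products.

Let $Y$ be a holomorphic symplectic manifold of dimension $2n$ with bundles $E_i$ of ranks $r_i$. A \emph{Darboux frame} at a point consists of formal Darboux coordinates centered at that point and formal frames of the $E_i$. Darboux frames form a $G_n$-torsor $\Fr(Y)$. We denote its characteristic homomorphism by $\chi_Y$.

The quotient map $G_n\to G_n^{(1)}=H_n\ltimes\fn_1$ defines a class $\alpha\in H^1(G_n,\fn_1)$. Its image
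\[ \chi_Y(\alpha)\in H^1\Big(Y,\;S^3T_Y^\vee\oplus\bigoplus_iT_Y^\vee\otimes\End E_i\Big) \]
is represented by the differences between the flat connections given by local Darboux coordinates and frames. Up to a common sign, it is the tuple of Atiyah classes of $T_Y,E_1,\dots,E_l$.

\subsection{Weight systems}

A cochain of $\fn$ of weight $d$ has degree at most $d$. Hence the classes whose weight equals their degree form the algebra
\begin{equation}\label{eq:R}
\mathsf R=\Lambda^\bullet\fn_1^\vee\big/\big(d_{\mathrm{CE}}\,\fn_2^\vee\big)\subset H^\bullet(\fn).
\end{equation}
The class $\alpha$ is the identity element of $\fn_1^\vee\otimes\fn_1$, and the relations in \eqref{eq:R} are the coefficients of the equation $[\alpha,\alpha]=0$. This equation says that $\alpha$ makes the odd space $V[-1]$ a Lie superalgebra over $\mathsf R$, with invariant metric $\omega_n$ and with representations $\CC^{r_i}$. Evaluating diagrams on these data gives a map
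\[ \ev:\cA_k(l)\longrightarrow\mathsf R_{2k}^{H_n}=H^{2k}(G_n)_{2k}. \]
Since $\chi_Y$ respects cup products and contractions, we have
\begin{equation}\label{eq:RW}
\RW=\chi_Y\circ\ev .
\end{equation}

The next lemma is a variant, with circles, of a computation in \cite{Kon93,GN}.

\begin{lemma}\label{lem:diagrams}
If $n\geqslant3k$ and $r_i\geqslant2k$ for all $i$, then $\ev$ is injective on $\cA_k(l)$.
\end{lemma}

\begin{proof}
Consider diagrams with $2k$ vertices and any number of oriented circles, each circle having a color in $\{1,\dots,l\}$ and at least one vertex. Let $\mathcal D$ be their span modulo AS only.

A matching of the $V$-indices of $2k$ copies of $\alpha$, together with a permutation of the matrices of each color, is the same as such a diagram with labelled vertices and half-edges. There are at most $3k$ matched pairs and at most $2k$ matrices. By the fundamental theorems, and after symmetrizing over the labels, evaluation is an isomorphism
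\[ \mathcal D\cong(\Lambda^{2k}\fn_1^\vee)^{H_n}. \]
The signs produced by relabelling are those of the AS relation, because the evaluation takes place in the symmetric monoidal category of super vector spaces.

As $H_n$ is reductive, the invariants in the ideal of \eqref{eq:R} are the images of the invariants in $\fn_2^\vee\otimes\Lambda^{2k-2}\fn_1^\vee$. These are spanned by the complete contractions of one copy of $[\alpha,\alpha]$ with $2k-2$ copies of $\alpha$. The Hamiltonian component of $[\alpha,\alpha]$ is the Jacobi expression, and its contractions are IHX relations. The other components express the representation property, and their contractions are STU relations. Thus $\mathcal D/(\mathrm{IHX},\mathrm{STU})$ injects into $\mathsf R_{2k}$.

The relations preserve the number of circles of each color. The space $\cA_k(l)$ is the direct summand with at most one circle of each color, a circle without vertices being recorded as a missing one. Such a circle only multiplies the evaluation by $r_i\neq0$.
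\end{proof}

\subsection{Fibered Darboux frames}

Write the coordinates on $\CC^{2m+2n}$ as $(q,p,x)$, with symplectic form $\sum_a dp_a\wedge dq_a+\omega_n$. Let $F\subset G_{n+m}$ be the subgroup of pairs $(\Phi,\gamma)$ such that the $q$-components of $\Phi$ depend only on $q$, and $\gamma$ is independent of $p$. Since $\Phi$ preserves Poisson brackets, it has the form
\[ \Phi(q,p,x)=\big(\phi(q),\ \mathsf A(q)p+\mathsf b(q,x),\ \psi(q,x)\big). \]
Indeed, the brackets with the components of $\phi$ determine all derivatives with respect to $p$. Setting $q=0$ defines a homomorphism
\[ \varrho:F\to G_n,\qquad \varrho(\Phi,\gamma)=\big(\psi(0,x),\gamma(0,x)\big), \]
which is a left inverse of the inclusion $G_n\subset F$.

\begin{lemma}\label{lem:fibered}
For every $c\in H^\bullet(G_{n+m})$, we have $c|_F=\varrho^*(c|_{G_n})$.
\end{lemma}

\begin{proof}
Conjugation by the element $(q,p,x)\mapsto(sq,s^{-1}p,x)$ of $F$ is the automorphism $\kappa_s$ which sends $(\Phi,\gamma)$ to
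\[ \Big(\big(s^{-1}\phi(sq),\ \mathsf A(sq)p+s\,\mathsf b(sq,x),\ \psi(sq,x)\big),\ \gamma(sq,x)\Big). \]
It is polynomial in $s$, and $\kappa_0$ is a retraction onto $\GL_m\times G_n$. Inner automorphisms act trivially on cohomology, so $\kappa_s^*$ is the identity of $H^\bullet(F)$ for all $s\neq0$. By polynomiality, so is $\kappa_0^*$. Finally, $\GL_m$ is reductive, so every class on $\GL_m\times G_n$ is the pullback of its restriction to $G_n$.
\end{proof}

\section{A projective scheme carrying the universal classes}

From now on, fix $w\geqslant1$ and $n\geqslant2w$. We write $N=N_n$ and $N^{(w)}=N_n^{(w)}$.

\subsection{Nilmanifolds and toric divisors}

\begin{proposition}\label{prop:toric}
There are a smooth projective variety $W$, a connected reduced divisor $Z_0\subset W$, and a \v{C}ech cocycle $(h_{\mu\nu})$ on a finite Zariski open cover of $Z_0$, with constant values in $N^{(w)}(\CC)$, whose characteristic homomorphism
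\[ \chi_0:H^\bullet(N^{(w)})\longrightarrow H^\bullet(Z_0,\cO_{Z_0}) \]
is an isomorphism.
\end{proposition}

\begin{proof}
The group $N^{(w)}$ is defined over $\mathbb{Q}$, so its real points contain a lattice $\Gamma$. Triangulate $N^{(w)}(\RR)/\Gamma$ by a subcomplex $K$ of the boundary of the simplex with vertices $0,\dots,e$.

Let $W$ be the toric variety whose fan is the barycentric subdivision of the fan of $\PP^e$. It is smooth and projective. Its toric divisors $D_S$ are indexed by the nonempty proper subsets $S$ of $\{0,\dots,e\}$. Several of them meet if and only if their indices form a chain, and the intersection is then a smooth projective toric variety. Put $Z_0=\bigcup_{S\in K}D_S$. This is a simple normal crossing divisor, and its dual complex is the barycentric subdivision $K'$ of $K$. For a simplex $\tau$ of $K'$, let $D_\tau$ be the corresponding intersection.

In the Zariski topology, the constant sheaf $\CC_{Z_0}$ and the sheaf $\cO_{Z_0}$ have Mayer--Vietoris resolutions, with terms $\bigoplus_{\dim\tau=d}\CC_{D_\tau}$ and $\bigoplus_{\dim\tau=d}\cO_{D_\tau}$ in degree $d$. The first consists of flasque sheaves, since each $D_\tau$ is irreducible. The second consists of acyclic sheaves, since each $D_\tau$ is projective and toric. They have the same global sections. Hence
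\begin{equation}\label{eq:const}
H^\bullet(Z_0,\CC_{Z_0})\xrightarrow{\ \cong\ }H^\bullet(Z_0,\cO_{Z_0}).
\end{equation}

For a simplex $\sigma$ of $K'$, let $U_\sigma\subset Z_0$ be the complement of the components which are not vertices of $\sigma$. These open sets cover $Z_0$, and $U_\sigma\cap U_{\sigma'}=U_{\sigma\cap\sigma'}$, with $U_\emptyset=\emptyset$. The stratum $D_\tau$ meets $U_\sigma$ exactly when $\tau\subset\sigma$. So the sections of the flasque resolution over $U_\sigma$ form the cochain complex of the simplex $\sigma$. It follows that the cover is acyclic for $\CC_{Z_0}$, and that the left side of \eqref{eq:const} is the cohomology of its nerve.

This nerve is also the nerve of the cover of $K'$ by its closed simplices. It is therefore homotopy equivalent to $N^{(w)}(\RR)/\Gamma$. Let $(h_{\mu\nu})$ be a $\Gamma$-valued cocycle describing its universal covering. Then $\chi_0$ is the composition of \eqref{eq:const} with the isomorphism of Proposition~\ref{prop:standard}(2).
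\end{proof}

\subsection{Thickening and embedding}

Choose an ample line bundle $\cL$ on $W$. Its pullbacks will be denoted by the same letter.

\begin{proposition}\label{prop:base}
There are a smooth quasi-projective variety $X$ over $W$, a projective closed subscheme $Z\subset X$ with ideal $\cI$, and a section $\epsilon\in H^0(Z,\cL)$ with the following properties.
\begin{enumerate}
\item The scheme $Z$ is a finite thickening of $Z_0$, retracting onto $Z_0$. In particular, $\cL|_Z$ is ample.
\item We have $\epsilon^{w+1}=0$, and $\epsilon^j:H^\bullet(Z_0,\cO)\to H^\bullet(Z,\cL^j)$ is injective for $0\leqslant j\leqslant w$.
\item The embedding $Z\subset X$ is regular, and $\cI/\cI^2$ is a direct sum of copies of $\cL^b$. Here $b\geqslant1$ is an integer such that $H^i(Z,\cL^j)=0$ for all $i>0$ and $j\geqslant b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W'$ be the total space of $\cL$, and let $\epsilon\in H^0(W',\cL)$ be the tautological section. Put $\cE=\cO(Z_0)\oplus\cL^{w+1}$. Let $\sigma=(f,\epsilon^{w+1})$ be the section of $\cE$ on $W'$ whose first component $f$ is the equation of $Z_0$. Its zero scheme $Z$ has codimension two and satisfies~(1). The direct image of $\cL^j|_Z$ on $Z_0$ is $\bigoplus_{a=0}^w\cL^{j-a}$, and multiplication by $\epsilon^j$ is the inclusion of the summand $a=j$. This proves~(2).

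By Serre's theorems, we can choose $b$ so that the vanishing in~(3) holds and $\cE\otimes\cL^b$ is globally generated. Choose a surjection $\pi:(\cL^{-b})^{\oplus e'}\to\cE$. In the total space of $(\cL^{-b})^{\oplus e'}$ over $W'$, define
\[ X=\{y:\ \pi(y)=\sigma\}. \]
This is an affine bundle over $W'$, so it is smooth, of dimension $\dim W'+e'-2$. The subscheme $\{y=0\}$ of $X$ is $Z$. It has codimension $e'$ and is the zero scheme of a section of $(\cL^{-b})^{\oplus e'}$. This proves~(3).
\end{proof}

Let $X^\times$ and $Z^\times$ be the complements of the zero section in the total space of $\cL^{-1}$ over $X$ and over $Z$. Sections of $\cL^j$ are the functions on these spaces which are homogeneous of degree $j$ along the fibers. In particular, $\epsilon$ is a function on $Z^\times$.

\section{Families of contact discs}

\subsection{A formal family}\label{sec:formal}

Let $\widehat\cO$ be the $\cI$-adic completion of $\cO_X$. It is a sheaf on the topological space of $Z$. Consider the sheaf of groups
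\[ \cN=\exp\prod_{j\geqslant1}\fn_j\otimes\cL^j\otimes\widehat\cO . \]
Its sections can be viewed as $N$-valued functions on the formal neighborhood of $Z^\times$ in $X^\times$.

Refine the cover of Proposition~\ref{prop:toric} to a finite affine cover $(U_\mu)$ of $Z$. We may assume that, near each $U_\mu$, the bundle $\cL$ is trivial and $X$ has \'etale coordinates. For $h=\exp\sum_{j\leqslant w}f_j$ in $N^{(w)}(\CC)$, with $f_j\in\fn_j$, set
\[ \delta_\epsilon h=\exp\sum_{j\leqslant w}\epsilon^jf_j . \]
Since $\epsilon^{w+1}=0$, this defines a homomorphism from $N^{(w)}(\CC)$ to the sections of the reduction of $\cN$ modulo $\cI$. Hence $(\delta_\epsilon h_{\mu\nu})$ is a cocycle on $Z$.

\begin{lemma}\label{lem:extend}
The cocycle $(\delta_\epsilon h_{\mu\nu})$ lifts to a cocycle $(g_{\mu\nu})$ with values in $\cN$.
\end{lemma}

\begin{proof}
For $a\geqslant2$, put
\[ \cN_a=\exp\prod_{j\geqslant1}\fn_j\otimes\cL^j\otimes\cI^{\max(1,a-j)}\widehat\cO . \]
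These are normal subgroups, $\cN_2$ is the kernel of reduction modulo $\cI$, and $\cN=\varprojlim\cN/\cN_a$. The quotient
\[ \cN_a/\cN_{a+1}=\bigoplus_{j=1}^{a-1}\fn_j\otimes\cL^j\otimes\cI^{a-j}/\cI^{a-j+1} \]
is central in $\cN/\cN_{a+1}$. By Proposition~\ref{prop:base}(3), it is a sum of line bundles $\cL^{j'}$ with $j'\geqslant b$, so its $H^2$ vanishes. As the cover is affine, a cocycle with values in $\cN/\cN_a$ lifts to a cochain with values in $\cN/\cN_{a+1}$. The obstruction to correcting this cochain into a cocycle lies in that $H^2$. We lift successively and pass to the limit.
\end{proof}

Add a variable $z$ and grade $\CC[x,z]$ by $\deg x_a=1$ and $\deg z=2$. For $(\Phi,\gamma)\in N$, there is a unique series $S_\Phi$ without constant term such that $\Phi^*\lambda+dS_\Phi=\lambda$. It vanishes to order three. The formula
\[ (x,z)\mapsto\big(\Phi(x),z+S_\Phi(x)\big) \]
defines an action of $N$ which preserves the contact form $dz+\lambda$. Under this action, $\fn_j$ raises degrees by $j$. Consequently $\cN$ acts on the sheaf of algebras
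\begin{equation}\label{eq:OP}
\prod_{a\geqslant0}\CC[x,z]_a\otimes\cL^a\otimes\widehat\cO .
\end{equation}
If $s$ is a local frame of $\cL$, viewed as a fiber coordinate on $X^\times$, then \eqref{eq:OP} is the power series ring $\widehat\cO[[\xi,\zeta]]$ in the variables
\[ \xi=sx,\qquad \zeta=s^2z . \]

Gluing the copies of \eqref{eq:OP} over the $U_\mu$ by the cocycle $(g_{\mu\nu})$, we obtain a Noetherian formal scheme $\widehat P$ over $X$. The $\gamma$-components of the cocycle define vector bundles $\widehat E_i$ of ranks $r_i$ on $\widehat P$. The forms
\[ dz+\lambda(x)=s^{-2}\big(d\zeta+\lambda(\xi)\big), \]
in which $d$ is the differential relative to $X$, glue to a section $\widehat\theta$ of $\Omega^1_{\widehat P/X}\otimes\cL^{-2}$.

The ideal $\cJ=(\cI,\xi,\zeta)$ is an ideal of definition of $\widehat P$, and it defines $Z$. The gluing does not change $\xi$ and $\zeta$ modulo $\cJ^2$. Therefore
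\begin{equation}\label{eq:conormal}
\cJ/\cJ^2\cong\cI/\cI^2\oplus\cL^{\oplus2n}\oplus\cL^2,\qquad
\cJ^a/\cJ^{a+1}\cong S^a(\cJ/\cJ^2).
\end{equation}
In particular, $\cJ^a/\cJ^{a+1}$ is a sum of line bundles $\cL^j$ with $j\geqslant a$.

\subsection{Algebraization}

We use three classical theorems. Let $\widehat R=\CC[[t_1,\dots,t_e]]$, with maximal ideal $\fm$, and let $R^h$ be the henselization of $\CC[t_1,\dots,t_e]$ at the origin.
\begin{itemize}
\item \emph{Grothendieck's existence theorem} \cite[5.1.4, 5.4.1, 5.4.5]{EGA}. A proper formal scheme over $\Spf\widehat R$, with a line bundle which is ample on the closed fiber, is the completion of a projective $\widehat R$-scheme. Its coherent sheaves, and its morphisms to projective varieties, are completions of algebraic ones.
\item \emph{Artin's approximation theorem} \cite[Theorem~1.12]{Art}. Let $\mathsf F$ be a set-valued functor on $R^h$-algebras which commutes with filtered colimits. For each $M$, every element of $\mathsf F(\widehat R)$ has the same image in $\mathsf F(\widehat R/\fm^M)$ as some element of $\mathsf F(R^h)$.
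\item \emph{The theorem on formal functions} \cite[4.1.5]{EGA}. Let a scheme be proper over a Noetherian affine base. The sections of a coherent sheaf on the formal neighborhood of a closed fiber form the completion of its module of global sections.
\end{itemize}

\begin{proposition}\label{prop:algebraic}
Let $M$ be a positive integer. There exist
\begin{itemize}
\item a smooth quasi-projective variety $P$ with a smooth morphism $P\to X$,
\item vector bundles $E_i$ on $P$ and a section $\theta$ of $\Omega^1_{P/X}\otimes\cL^{-2}$,
\item and a closed embedding $Z\subset P$, with ideal $\cJ_P$,
\end{itemize}
together with an isomorphism $\cO_P/\cJ_P^{M+1}\cong\cO_{\widehat P}/\cJ^{M+1}$ over $X$. This isomorphism identifies $E_i$ with $\widehat E_i$, and it identifies $\theta$ with $\widehat\theta$ modulo $\cJ^M$.
\end{proposition}

\begin{proof}
Let $\cG_0$ be the restriction of $\Omega^1_{\widehat P/X}\otimes\cL^{-2}$ to $Z$. By \eqref{eq:conormal} and Serre's theorems, there is $a_0\geqslant1$ such that, for all $a\geqslant a_0$, the bundle $\cJ^a/\cJ^{a+1}$ is globally generated and
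\begin{equation}\label{eq:vanishing}
H^1(Z,\cJ^a/\cJ^{a+1})=0,\qquad H^1\big(Z,\cG_0\otimes S^a(\cJ/\cJ^2)\big)=0.
\end{equation}
We may assume $M\geqslant a_0$.

\emph{Step 1: a projective scheme over a complete ring.}
By \eqref{eq:vanishing}, a generating set of sections of $\cJ^{a_0}/\cJ^{a_0+1}$ lifts to sections $t_1,\dots,t_e$ of $\cJ^{a_0}$. These generate $\cJ^{a_0}$ by Nakayama's lemma. So they define an adic morphism $\widehat P\to\Spf\widehat R$. Its closed fiber is a thickening of $Z$, which is proper and on which $\cL$ is ample.

Let $\overline X$ be a projective completion of $X$. By Grothendieck's theorem, $\widehat P$ is the completion of a closed subscheme
\[ P_\infty\subset T\times\Spec\widehat R,\qquad T=\overline X\times\PP^{e''}, \]
in such a way that the map to $X$ is induced by the projection to $\overline X$. The bundles $\widehat E_i$ come from vector bundles on $P_\infty$.

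At each closed point of $Z$, the completed local ring of $P_\infty$ is a power series ring in $2n+1$ variables over the completed local ring of $X$. Hence, near that point, $P_\infty$ is defined by
\[ c=\dim T+e-(\dim X+2n+1) \]
equations whose differentials along the fibers over $X$ are independent. Choose finitely many affine open sets $T_\kappa\subset T$ and elements $f_\kappa,f_{\kappa,1},\dots,f_{\kappa,c}$ of $\cO(T_\kappa)\otimes\widehat R$ such that the sets $\{f_\kappa\neq0\}$ cover $Z$ and
\begin{equation}\label{eq:ci}
\text{on $\{f_\kappa\neq0\}$, the ideal of the subscheme is generated by $f_{\kappa,1},\dots,f_{\kappa,c}$.}
\end{equation}

\emph{Step 2: approximation.}
For an $R^h$-algebra $R$, let $\mathsf F(R)$ be the set of the following data:
\begin{itemize}
\item a finitely presented closed subscheme of $T\times\Spec R$;
\item isomorphism classes of vector bundles of ranks $r_i$ on it;
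\item elements $f_\kappa,f_{\kappa,1},\dots,f_{\kappa,c}$ of $\cO(T_\kappa)\otimes R$ satisfying \eqref{eq:ci}.
\end{itemize}
All these data and conditions are of finite presentation, so $\mathsf F$ commutes with filtered colimits. Artin's theorem gives such data over $R^h$ which agree with those of Step~1 modulo $\fm^{M+1}$. They are defined over an affine \'etale neighborhood $S$ of the origin in $\CC^e$. Let $P\subset T\times S$ be the resulting subscheme, with bundles $E_i$.

The fiber of $P$ over the base point of $S$ is the closed fiber of $P_\infty$. At each of its closed points, $P$ is defined by $c$ equations having the same differentials as in Step~1. So $P$ is smooth over $X$ there, of relative dimension $2n+1$. Since $P$ is projective over $S$, we can shrink $S$ so that all of $P$ maps into $X$ and is smooth over it. We keep the connected component containing $Z$.

The functions $t_1,\dots,t_e$ vanish on $Z$, so $\fm^{M+1}\cO_P\subset\cJ_P^{M+1}$, and likewise on $\widehat P$. This gives the isomorphism $\cO_P/\cJ_P^{M+1}\cong\cO_{\widehat P}/\cJ^{M+1}$ and the identification of the bundles.

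\emph{Step 3: the contact form.}
We have $\cJ_P/\cJ_P^2\cong\cJ/\cJ^2$, and the rank of this bundle is the codimension of $Z$ in the smooth variety $P$. So $Z\subset P$ is a regular embedding, and $\cJ_P^a/\cJ_P^{a+1}\cong S^a(\cJ/\cJ^2)$ for all $a$.

Put $\cG=\Omega^1_{P/X}\otimes\cL^{-2}$. The isomorphism of Step~2 transports $\widehat\theta$ to a section of $\cG/\cJ_P^M\cG$. By \eqref{eq:vanishing}, this section lifts to the formal completion of $P$ along $Z$. The support of $Z$ is a fiber of the projective morphism $P\to S$. By the theorem on formal functions, the lift is congruent modulo $\fm^M\cG$ to a global section $\theta$ of $\cG$. As $\fm^M\cG\subset\cJ_P^M\cG$, this section has the required property.
\end{proof}

\section{Realization of the classes}

\subsection{The symplectic variety}\label{sec:symplectic}

Take $(P,E_i,\theta)$ as in Proposition~\ref{prop:algebraic}, with $M$ large. On $P^\times=P\times_XX^\times$ the bundle $\cL$ is trivialized. So, at a point $(y,\ell)$ of $P^\times$, the section $\theta$ gives a covector $\theta_{y,\ell}$ on the fiber of $P\to X$ through $y$. Define
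\[ \widetilde Y=\big\{(y,\ell,\beta):\ (y,\ell)\in P^\times,\ \beta\in T_y^\vee P,\ \beta\text{ restricts to }\theta_{y,\ell}\text{ on the fiber}\big\}. \]
This is an affine bundle over $P^\times$ of rank $\dim X$. It is a smooth quasi-projective variety of dimension $2(n+m)$, where $m=\dim X+1$. We write $\beta$ also for the pullback to $\widetilde Y$ of the tautological $1$-form of $T^\vee P$. Let $Y\subset\widetilde Y$ be the open set on which $d\beta$ is nondegenerate. We equip $Y$ with the symplectic form $d\beta$ and with the pullbacks of the bundles $E_i$.

The summand $\cL^2$ in \eqref{eq:conormal} gives a section $s^{-2}d\zeta$ of $\Omega^1_P|_Z\otimes\cL^{-2}$. Its restriction to the fibers of $P\to X$ is $\theta|_Z$. Hence it defines a closed embedding
\[ \iota:Z^\times\longrightarrow\widetilde Y . \]

\begin{proposition}\label{prop:frames}
If $M$ is sufficiently large, then $\iota(Z^\times)\subset Y$, and the following holds. There is a cocycle $(\tilde g_{\mu\nu})$ on $Z^\times$, with values in the subgroup $F\subset G_{n+m}$, such that
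\begin{enumerate}
\item $\varrho(\tilde g_{\mu\nu})=\delta_\epsilon h_{\mu\nu}$;
\item $(\tilde g_{\mu\nu})$ and $\iota^*\Fr(Y)$ induce isomorphic torsors under $G^{(w)}_{n+m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first apply the construction of $\widetilde Y$ to the formal data $(\widehat P,\widehat E_i,\widehat\theta)$ and complete along $\iota(Z^\times)$. Over $U_\mu$, choose \'etale coordinates $u$ on $X$ and a frame $s$ of $\cL$. Then $(u,\xi,\zeta)$ are coordinates on $\widehat P$, and
\[ \beta=s^{-2}\big(d\zeta+\lambda(\xi)\big)+\sum_a\eta_a\,du_a , \]
where $d$ is now the absolute differential and the $\eta_a$ are coordinates along the affine bundle. Substitute $\xi=sx$ and $\zeta=s^2z$. The terms in $ds$ cancel in $\lambda(sx)$, so that $\lambda(sx)=s^2\lambda(x)$. We get
\[ \beta=dz+\lambda(x)+\frac{2z}{s}\,ds+\sum_a\eta_a\,du_a . \]
Put $q=(u,s)$ and $p=(\eta,2z/s)$. Then
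\[ d\beta=\sum_adp_a\wedge dq_a+\omega_n , \]
so $(q,p,x)$ are Darboux coordinates. In every chart, $\iota$ is given by $p=0$ and $x=0$ over $Z^\times$. Centering these coordinates along $\iota$, and using the standard frames of the $\widehat E_i$, we obtain Darboux frames with coefficients in $\cO_{Z^\times}$.

Let $(\tilde g_{\mu\nu})$ be their transition cocycle. The functions $q$ are coordinates on $X^\times$, so they transform among themselves. The coordinates $x$ and the frames of the bundles transform by $g_{\mu\nu}$, which is a function of $q$ with values in $N$. Hence $\tilde g_{\mu\nu}$ takes values in $F$. To apply $\varrho$ is to freeze $q$ at the center, and this gives $g_{\mu\nu}|_{Z^\times}=\delta_\epsilon h_{\mu\nu}$. This proves~(1).

We now compare with the algebraic model. The space $\widetilde Y$, the embedding $\iota$ and the form $d\beta$ are built from $(P\to X,\theta)$ by differentiating at most twice. By Proposition~\ref{prop:algebraic}, the algebraic and formal models therefore have isomorphic infinitesimal neighborhoods of $\iota(Z^\times)$, compatibly with $d\beta$ and with the bundles, up to an order which tends to infinity with $M$. In particular $d\beta$ is nondegenerate along $\iota(Z^\times)$.

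Lift $(q,p,x)$ and the frames from this neighborhood to local holomorphic coordinates and frames on $Y$, and take their Taylor expansions along $\iota$. A function in the $a$-th power of the ideal of $\iota(Z^\times)$ has an expansion vanishing to order $a$. So, for $M$ large, the symplectic form in these expansions is standard up to terms of order greater than $w+1$. The transition functions agree with $\tilde g_{\mu\nu}$ to the same order. By the formal Darboux lemma, we can correct the coordinates into Darboux coordinates without changing their $(w+1)$-jets. This yields local sections of $\iota^*\Fr(Y)$ whose transition functions have the same image in $G_{n+m}^{(w)}$ as the $\tilde g_{\mu\nu}$, and proves~(2).
\end{proof}

\subsection{Injectivity of the characteristic homomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y$ be the variety of Section~\ref{sec:symplectic}, and put $n'=n+m$. Choose a Hermitian metric on $\cL$, and let $C$ be the image under $\iota$ of the unit circle bundle in $Z^\times$. If $\Omega$ is an open neighborhood of $C$, then $\iota^{-1}(\Omega)$ contains a bundle $Z^\circ\to Z$ of open annuli around the unit circles.

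Let $c=\sum_{j\leqslant w}c_j$ be a class in $H^d(G_{n+m})$, with $c_j$ of weight $j$, and suppose that $\chi_\Omega(c)=0$. The restriction of $c_j$ to $N$ is represented by a cocycle $c'_j$ of weight $j$, which factors through $N^{(w)}$.

The class $c$ comes from $G^{(w)}_{n+m}$. By Proposition~\ref{prop:frames}(2), the pullback $\iota^*\chi_Y(c)$ can be computed with the cocycle $(\tilde g_{\mu\nu})$. By Lemma~\ref{lem:fibered} and Proposition~\ref{prop:frames}(1), it is represented by
\[ \sum_jc'_j\big(\delta_\epsilon h_{\mu_0\mu_1},\dots,\delta_\epsilon h_{\mu_{d-1}\mu_d}\big)
=\sum_j\epsilon^j\,c'_j\big(h_{\mu_0\mu_1},\dots,h_{\mu_{d-1}\mu_d}\big). \]
Therefore
\begin{equation}\label{eq:final}
\sum_{j\leqslant w}\epsilon^j\,\chi_0(c'_j)=0\qquad\text{in }H^d(Z^\circ,\cO).
\end{equation}

The projection $\varpi:Z^\circ\to Z$ is a Stein morphism, so $H^d(Z^\circ,\cO)=H^d(Z^{\mathrm{an}},\varpi_*\cO)$. Taking the $j$-th Laurent coefficient along the annuli is a morphism of sheaves $\varpi_*\cO\to\cL^j$. Apply it to \eqref{eq:final} and use GAGA on the projective scheme $Z$. We find that $\epsilon^j\chi_0(c'_j)=0$ in $H^d(Z,\cL^j)$ for each $j\leqslant w$.

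Proposition~\ref{prop:base}(2) gives $\chi_0(c'_j)=0$, and Proposition~\ref{prop:toric} shows that $c'_j$ is a coboundary. By Proposition~\ref{prop:standard}(1), $c_j|_{G_n}=0$. Since $n\geqslant2w$, Lemma~\ref{lem:stable} gives $c_j=0$.
\end{proof}

\subsection{Weight systems and polyvector fields}

\begin{proof}[Proof of Theorem~\ref{thm:B}, parts (1) and (2)]
Apply Theorem~\ref{thm:A} with $w=2k$ and $r_i=2k$. Then $n'\geqslant4k$. For $j\leqslant k$, Lemma~\ref{lem:diagrams} shows that $\ev$ embeds $\cA_j(l)$ into $H^{2j}(G_{n'})_{2j}$. By \eqref{eq:RW}, the map $\RW$ is injective on $\cA_j(l)$. This holds on $Y$ and on every open neighborhood $\Omega$ of $C$, and proves~(1).

Now let $l=1$. Averaging over all ways of attaching the legs of an open diagram to the circle is an isomorphism $\operatorname{sym}:\cB_j\to\cA_j(1)$ \cite{BN}. Let $v=\sum_qv_q$ be an element of $\cB_j$, where $v_q$ has $q$ legs. The class $\RW(\operatorname{sym}v_q)$ is, up to a nonzero constant, the contraction of
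\[ \RW(v_q)\in H^{2j-q}(\Omega,\Lambda^qT_Y)\qquad\text{with}\qquad
\tr(\alpha_{E_1}^{\,q})\in H^q(\Omega,\Lambda^qT_Y^\vee), \]
where $\alpha_{E_1}$ is the Atiyah class of $E_1$. If $\RW(v_q)=0$ for all $q$, then $\RW(\operatorname{sym}v)=0$. By~(1), we get $v=0$. This proves~(2), again on every $\Omega$.
\end{proof}

\subsection{Lie pairs over closed manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:B}, part (3)]
Choose a smooth function $\rho:Y\to\RR$ such that $0$ is a regular value, the set $\{\rho\geqslant0\}$ is compact, and $\Omega=\{\rho>0\}$ contains $C$. Then
\[ M=\{(y,t)\in Y\times\RR:\ t^2=\rho(y)\} \]
is a closed manifold. Let $f:M\to Y$ be the projection. At each point, the image of $df$ is either the whole tangent space or a real hyperplane. In both cases the composite
\[ T_M\otimes\CC\longrightarrow f^*(T_Y\otimes\CC)\longrightarrow f^*T_Y^{1,0} \]
is surjective. Its kernel $A$ is thus a subbundle. It is involutive, because it is locally the common kernel of the differentials of the pulled back holomorphic coordinates.

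So $(L,A)=(T_M\otimes\CC,A)$ is a Lie pair with $L/A\cong f^*T_Y^{1,0}$. The pullback of the symplectic form is closed and descends to a nondegenerate form on $L/A$. The bundles $f^*E_i$ have transition functions annihilated by $A$, so they are $A$-modules.

On the open set $\{t>0\}$, the map $f$ identifies all these data with those of the complex manifold $\Omega$. Atiyah classes commute with restriction to open sets. Hence the Rozansky--Witten maps of $(L,A)$, followed by restriction to $\{t>0\}$, are the Rozansky--Witten maps of $\Omega$. We have shown that the latter are injective.
\end{proof}

\end{document}
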